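\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}

\title{The residual value of manipulable reports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An employer hires on the basis of credentials and of reports that applicants can inflate at a privately known cost. Qian and Yu (2026) show that the welfare gain from reports vanishes as the dispersion $s$ of manipulation ability grows, and that a dual-track rule is optimal up to $o(1/s)$. Their expansion identifies the size of the gain only when the ability density jumps at the top of its support. We find the leading term for power tails of every exponent. Suppose that a share of order $t^\alpha$ of applicants lies within $t$ of the highest ability, and that a small manipulation $u$ costs about $u^\gamma$. The optimal gain is then of order $s^{-\alpha}$ if $\alpha<\gamma$, of order $s^{-\gamma}\log s$ if $\alpha=\gamma$, and of order $s^{-\gamma}$ if $\alpha>\gamma$. The last case also covers lognormal and Pareto abilities. We characterize the constant in each case, and show that dual-track screening attains it in all economies exactly when $1\le\alpha\le\gamma$.
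\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

When a polished application is cheap for some candidates and expensive for others, it says little about who will do the job well. \citet{QY} study this problem as one of mechanism design. An employer with a fixed number of positions sees each applicant's credentials and a report about her latent quality. Applicants differ privately in that quality and in their ability to inflate the report. Welfare is match value net of manipulation costs.

Qian and Yu prove that, as the dispersion $s_k$ of manipulation ability grows, optimal welfare $W_k^\star$ converges to the value $V^0$ of hiring on credentials alone. Their Theorem~2 refines this to
\begin{equation}\label{eq:QY}
W_k^\star=V^0+D/s_k+o(1/s_k),
\end{equation}
and shows that a \emph{dual-track} rule attains the expansion. That rule admits applicants with strong credentials outright and offers some of the others a menu of report requirements. The theorem assumes that ability is bounded away from zero, that its conditional densities have uniformly bounded variation, and that the cost is $C^2$ on $[0,\infty)$ with $c'(0)=0$.

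The coefficient in \eqref{eq:QY} is zero unless the ability density jumps at a finite upper endpoint. With a triangular, exponential or Pareto tail, the expansion therefore does not distinguish the dual-track rule from ignoring reports. Unbounded densities lie outside its scope. In these cases it leaves open both what reports are worth and how they should be used.

Our main result, Theorem~\ref{thm:main}, answers these questions in terms of two exponents. The tail exponent $\alpha$ says that a share of order $t^\alpha$ of a group lies within $t$ of the group's highest ability. The cost exponent $\gamma>1$ says that $c(u)\sim c_0u^\gamma$ near zero.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Tail & $W_k^\star-V^0$ & Does dual-track screening attain it?\\
\midrule
$\alpha<1$ & $(D+o(1))\,s_k^{-\alpha}$ & For power costs, but not for all costs\\
$1\le\alpha<\gamma$ & $(D+o(1))\,s_k^{-\alpha}$ & Yes\\
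$\alpha=\gamma$ & $(D+o(1))\,s_k^{-\gamma}\log s_k$ & Yes\\
$\alpha>\gamma$ & $(D+o(1))\,s_k^{-\gamma}$ & No, outside degenerate cases\\
\bottomrule
\end{tabular}
\end{center}
The case $\alpha=1$ recovers \eqref{eq:QY} under weaker hypotheses. The last row includes the usual distributions with unbounded support. The negative entries are Theorem~\ref{thm:limits}.

A heuristic explains the rates. A contract that offers admission with probability $c(u)$ can sort applicants whose abilities lie within about $1/u$ of the top. They form a share $(s_ku)^{-\alpha}$ of their group. Adding up over contracts gives
\[
s_k^{-\alpha}\int_{1/s_k}^{1}u^{-\alpha}\,dc(u).
\]
If $\alpha<\gamma$, large prizes aimed at a few very able manipulators dominate. If $\alpha=\gamma$, every scale of prizes contributes equally, which produces the logarithm. If $\alpha>\gamma$, the gain comes from tiny prizes offered to everyone. Tiny prizes also sort applicants with strong credentials, and a rule that admits those applicants outright forgoes that gain.

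The constant $D$ is explicit for $1\le\alpha\le\gamma$, and for all $\alpha\le\gamma$ under power costs. In the other cases we identify it as the value of a screening problem that does not involve $k$, but we do not solve that problem in closed form. For $\alpha>\gamma$, the limit requires that the common shift in ability grow no faster than its dispersion, although the upper bound does not. We do not treat costs with $c'(0)>0$.

\subsection{Related Literature}

The model and the dual-track rule are due to \citet{QY}, and so are several tools that we use. These are the reduction to finite menus, the formula for the movement of switching thresholds, an inequality for merging adjacent contracts, and the comparison of an allocation with a hinge function through single crossing. Their proof bounds the slope of the average allocation by a multiple of $1/s_k$, which is too coarse at smaller scales. We bound that slope by a power of the manipulation cost that the rule induces, so that a rule can be informative only by being costly. The solutions of the limiting problem for $\alpha\ne1$ also need new arguments.

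Heterogeneous gaming ability as a source of lost information goes back to \citet{FK19}. \citet{FK22} and \citet{Ball} study optimal linear rules in that setting. \citet{PRS} design tests in which approval probabilities offset falsification costs, as they do for the boundary type of a dual-track menu. \citet{LiQiu} characterize optimal allocation with a known, linear cost of inflation. \citet{Lam} finds that a cap is the optimal scoring rule when some agents manipulate for free. \citet{FII} compare simple and optimal multidimensional mechanisms by their convergence rates, which is also our criterion.

The three rates parallel a classical pattern in estimating a location parameter when the density vanishes like a power at an endpoint. There the regular rate holds above a critical exponent, and a logarithm appears at that exponent \citep{Polfeldt,Woodroofe}. We use no results from that literature.

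\section{The Model}

\subsection{Applicants, reports and welfare}

We use the model of \citet{QY}. A unit mass of applicants competes for a mass $\rho\in(0,1)$ of positions. An applicant has observable quality $Z$, latent quality $X$, and reference ability $\Theta>0$. Hiring her is worth $v(Z,X)$. In market $k$ her manipulation ability is
\[
\Theta_k=\ell_k+s_k\Theta,\qquad \ell_k\ge0,\quad s_k\to\infty .
\]

\begin{assumption}[Baseline]\label{ass:base}
$Z$ has a continuous, positive density on $\R$. Given $Z$, the variables $X$ and $\Theta$ are independent and have jointly measurable densities. The value $v(z,x)$ is nondecreasing in $x$, and $m(z)\triangleq\E[v(z,X)\mid Z=z]$ is continuous and strictly increasing. The cost $c:[0,\infty)\to[0,\infty)$ is continuous, strictly increasing and strictly convex, with $c(0)=0$.
\end{assumption}

The employer commits to an admission probability $Q(z,r)$ for each group $z$ and report $r$. An applicant with latent quality $x$ and ability $b$ chooses $r$ to maximize $Q(z,r)-c(u)$, where $u=(r-x)_+/b$ is her \emph{effort}. Write $A$ for her admission probability and $C=c(u)$ for her cost. Effort never exceeds $u_*\triangleq c^{-1}(1)$.

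A rule, together with measurable best responses, is \emph{feasible} if $\E[A]=\rho$. Its welfare is $W_k=\E[v(Z,X)A-C]$, and $W_k^\star$ is the supremum over feasible rules. Define $\lambda$ by $\Pr\{m(Z)>\lambda\}=\rho$. Hiring on credentials gives the allocation $a^0(z)=\one\{m(z)>\lambda\}$ and welfare $V^0=\E[m(Z)a^0(Z)]$.

\subsection{Dual-track rules}

Let $\bar\theta(z)$ be the upper endpoint of $\Theta$ in group $z$, and let $H_k(z)=\ell_k+s_k\bar\theta(z)$. A \emph{dual-track rule} consists of a partition $0=u_0<\dots<u_N=u_*$, a set of screened groups with $m(z)<\lambda$ and $\bar\theta(z)<\infty$, and an intercept $a(z)$ for each of them. A screened applicant may obtain admission probability $c(u_i)$ by reporting at least
\[
a(z)+H_k(z)u_i,\qquad i=1,\dots,N.
\]
Groups with $m(z)>\lambda+\delta_k$ are admitted outright, where $\delta_k\ge0$ clears capacity. Everyone else is rejected. A \emph{single hurdle} is the case $N=1$. In a \emph{flexible} dual-track rule, the efforts may depend on the group, and the intercept may depend on the contract.

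\subsection{Tail and cost exponents}

Let $f(\theta\mid z)$ be the density of $\Theta$, and let $S(\theta\mid z)=\Pr\{\theta\le\Theta\le2\theta\mid Z=z\}$. We take $f=0$ wherever $S=0$. For $\alpha>0$, an interval $I$, and the blocks $I_n=[2^n,2^{n+1})$, define
\begin{equation}\label{eq:phi}
\varphi(\theta\mid z)\triangleq\Big(\frac{f(\theta\mid z)}{\alpha}\Big)^{\alpha}S(\theta\mid z)^{1-\alpha},
\qquad
\Lambda(I\mid z)\triangleq\sum_{n\in\mathbb Z}\ \sup_{I\cap I_n}\varphi(\cdot\mid z),
\end{equation}
with $\varphi=0$ where $f=0$.

\begin{assumption}[Exponents]\label{ass:exp}
The following hold for some $\alpha>0$.
\begin{enumerate}[label=(\alph*),nosep]
\item $\E[|X|^{2\bar\alpha}+|v(Z,X)|^{2\bar\alpha}]<\infty$, where $\bar\alpha=\max\{\alpha,1\}$.
\item $c\in C^1[0,\infty)\cap C^2(0,\infty)$, $c'(0)=0$, and $uc''(u)\to0$ as $u\downarrow0$. If $\alpha>1$, then also $c''(u)\sim c_0\gamma(\gamma-1)u^{\gamma-2}$ for some $c_0>0$ and $\gamma>1$.
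\item $\Lambda((0,\infty)\mid z)\le\bar\Lambda<\infty$ for almost every $z$.
\item Unless $\alpha>\gamma$, the limit $\beta(z)\triangleq\lim_{\theta\uparrow\bar\theta(z)}\varphi(\theta\mid z)$ exists for almost every $z$.
\end{enumerate}
\end{assumption}

Both assumptions are maintained throughout. We distinguish three regimes, with scales
\[
g_k\triangleq
\begin{cases}
s_k^{-\alpha}&\text{in the \emph{edge} regime: }\alpha\le1\text{ or }1<\alpha<\gamma,\\
s_k^{-\gamma}\log s_k&\text{in the \emph{critical} regime: }\alpha=\gamma,\\
s_k^{-\gamma}&\text{in the \emph{bulk} regime: }\alpha>\gamma.
\end{cases}
\]

Near a finite endpoint, $S$ is the survival function and $\varphi=|(S^{1/\alpha})'|^\alpha$. So (d) gives
\begin{equation}\label{eq:tail}
\Pr\{\Theta\ge\bar\theta(z)-t\mid z\}\sim\beta(z)t^\alpha,\qquad
f(\bar\theta(z)-t\mid z)\sim\alpha\beta(z)t^{\alpha-1}
\end{equation}
when $\beta(z)>0$. Groups with thinner tails have $\beta(z)=0$. By (c), so do groups with unbounded support. Lognormal, Pareto and shifted exponential distributions satisfy (c) for every $\alpha$, and thus belong to the bulk regime.

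\begin{remark}[The hypotheses of Qian and Yu]
For $\alpha=1$ we have $\varphi=f$. The supremum of $f$ on $I_n$ is at most $2^{-n}\Pr\{\Theta\in I_n\mid z\}$ plus the variation of $f$ on $I_n$. A lower bound on $\Theta$ and uniformly bounded variation therefore imply (c) and (d). The hypotheses of \eqref{eq:QY} thus imply Assumption~\ref{ass:exp} with $\alpha=1$. The converse fails, since we allow unbounded variation, support reaching down to zero, and costs such as $u^{3/2}$.
\end{remark}

\section{The Order of Residual Welfare}\label{sec:order}

This section proves that $W_k^\star-V^0=O(g_k)$. The same estimate supplies the domination needed for the exact constants.

\subsection{One group and finite menus}

Fix a group $z$ with $\mu\triangleq m(z)-\lambda\ne0$; this excludes only a null set. Within a group, expectations are conditional on $Z=z$, and we usually drop $z$ and $k$. All statements concern large $k$. The symbol $\lesssim$ hides a constant depending only on $c$, $\alpha$ and $\bar\Lambda$. The constant in $\lesssim_z$ may also depend on $z$.

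Put $w(x)=v(z,x)-\lambda$ and $B=A-C$. A bar denotes an average over ability at fixed $x$. For an interval $I$ of reference abilities, let $\bar A_I(x)=\E[A\one\{\Theta\in I\}\mid X=x]$ and
\begin{align}
G_I&\triangleq\E\big[(w(X)(A-a^0)-C)\one\{\Theta\in I\}\big]\notag\\
&=\Cov(w(X),\bar A_I(X))-\E\big[(|\mu|\,|A-a^0|+C)\one\{\Theta\in I\}\big].\label{eq:G}
\end{align}
We call $G\triangleq G_{(0,\infty)}$ the group's \emph{excess payoff}. By the capacity constraint, every feasible rule satisfies
\begin{equation}\label{eq:WG}
W_k-V^0=\E[G(Z)].
\end{equation}

Write $p=c'$ and $h(u)=up(u)$. For $u<u'$, let $\Delta$ denote the increment from $u$ to $u'$, and set $d(u,u')=\Delta p/\Delta h$. Since $h'=p+up'$,
\begin{equation}\label{eq:d}
d(u,u')\le1/u',\qquad \Delta c\le\Delta h,\qquad \Delta c\cdot d(u,u')\le\Delta p.
\end{equation}

A \emph{menu} is a set of contracts $(q,r)$, each a prize and a required report. We allow $r=-\infty$. Adding the free rejection contract $(0,-\infty)$ to a rule changes no applicant's utility, so we include it.

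\begin{lemma}[Monotone choices]\label{lem:mono}
Fix a menu and $x$. Along any selection of optimal contracts, $q$ and $y=(r-x)_+$ are nondecreasing in ability. Hence the optimal prize and cost are unique at all but countably many abilities.
\end{lemma}

\begin{proof}
If $b<b'$ and $y>y'$, optimality gives
\[
c(y/b)-c(y'/b)\le q-q'\le c(y/b')-c(y'/b').
\]
This is impossible, because the left side has derivative $-[h(y/b)-h(y'/b)]/b<0$ in $b$. So $y\le y'$, and optimality at $b'$ gives $q\le q'$.
\end{proof}

The lemma has a consequence that we call \emph{stability}. Suppose that, along a sequence of problems, each type's choices stay in a compact set and their limit points are optimal in a limiting menu. Then prizes and costs converge for almost every type.

Stability applies when finite menus converge in Hausdorff distance to the closure of a menu with bounded prizes, with reports in the compact interval $[-\infty,\infty]$. By dominated convergence, the excess payoff of any rule is therefore at most $G_k^\star(z)$, the supremum over finite menus. The constant rule $a^0$ shows that $G_k^\star(z)\ge0$.

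\subsection{A uniform welfare bound}

Let $\Psi(z)=1+\E[|X|^{2\bar\alpha}+|v(z,X)|^{2\bar\alpha}\mid z]$, which is integrable over $Z$.

\begin{proposition}[Uniform bound]\label{prop:uniform}
Every finite menu satisfies
\begin{equation}\label{eq:uniform}
G+|\mu|\,\E|A-a^0|+\tfrac12\E[C]\lesssim\Psi(z)g_k .
\end{equation}
If $G\ge0$, then for all $x$,
\begin{equation}\label{eq:apriori}
|\bar A(x)-a^0|+\bar C(x)\lesssim_z(1+|x|)^\alpha g_k .
\end{equation}
In particular, $0\le W_k^\star-V^0=O(g_k)$.
\end{proposition}

The proof controls how fast the average allocation can rise with $x$. We first describe choices from a finite menu, following \citet{QY}.

Delete dominated contracts, so that prizes and reports increase together. For contracts $i<j$, let $b_{ij}(x)$ be the ability at which type $x$ is indifferent, with $b_{ij}=0$ when both are free. Where $b_{ij}>0$, implicit differentiation gives $b_{ij}'=-d(u,u')$, evaluated at the two efforts. Since $c(u')\ge q_j-q_i$, \eqref{eq:d} shows that $b_{ij}$ is Lipschitz. The ability above which the prize is at least $q\in(q_{n-1},q_n]$ is
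\begin{equation}\label{eq:threshold}
b(x,q)=\min_{j\ge n}\max_{i<n}b_{ij}(x).
\end{equation}
It is nonincreasing and Lipschitz in $x$. We set $b(x,q)=0$ below the lowest prize and $b(x,q)=\infty$ above the highest.

At fixed $x$, as ability rises, the applicant passes through finitely many \emph{switches}. At switch $j$, ability is $b_j=\ell+s\theta_j$, and effort jumps from $u_j^-$ to $u_j^+$. The prize rises by $\Delta q_j=c(u_j^+)-c(u_j^-)$. Write $d_j=d(u_j^-,u_j^+)$. Lipschitz functions have equal derivatives almost everywhere on the set where they agree. So, for almost every $x$, we have $\partial_xb(x,q)=-d_j$ at the levels $q$ crossed by switch $j$.

Between switches the report is fixed, so $du/d\log b=-u$. Let $\Pi$ be continuous, nondecreasing and piecewise $C^1$ on $[0,u_*]$. Its jumps along the path equal its net change plus its decline between switches. Hence
\begin{equation}\label{eq:variation}
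\sum_{j:\ b'\le b_j\le b''}\big[\Pi(u_j^+)-\Pi(u_j^-)\big]\le\Pi(u_*)-\Pi(0)+\log(b''/b')\sup_u u\Pi'(u).
\end{equation}
On a block $I_n$ we have $b''/b'\le2$. Taking $\Pi(u)=p(\min\{u,\eta\})$ and using \eqref{eq:d} gives
\begin{equation}\label{eq:small}
\sum_{j:\ \theta_j\in I_n,\ u_j^+\le\eta}\Delta q_jd_j\le\chi(\eta)\triangleq p(\eta)+\sup_{u\le\eta}uc''(u).
\end{equation}
Here $\chi(\eta)\to0$ as $\eta\downarrow0$, and $\chi(\eta)\lesssim\eta^{\gamma-1}$ when $\alpha>1$.

\begin{lemma}[Allocation sensitivity]\label{lem:sens}
Fix a finite menu, an open interval $I$, and $x'<x$. Suppose that efforts are at most $\bar u\le u_*$ on $[x',x]\times I$. If $\alpha\le1$, then
\begin{equation}\label{eq:sens1}
0\le\bar A_I(x)-\bar A_I(x')\le\Lambda(I)\big[\chi(\bar u)(x-x')/s\big]^\alpha .
\end{equation}
If $\alpha>1$, then for every $\eta\in[0,u_*]$, almost everywhere on $[x',x]$,
\begin{equation}\label{eq:sens2}
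0\le s\bar A_I'\lesssim\Lambda_1(I)\eta^{\gamma-1}+\big[\Lambda(I)\,\mathcal N\big]^{1/\alpha}\,\bar C^{\,1-1/\alpha}.
\end{equation}
Here $\mathcal N$ is $\bar u^{\gamma-\alpha}$ in the edge regime, $1+\log_+(\bar u/\eta)$ in the critical regime, and $\eta^{\gamma-\alpha}$ in the bulk regime. Also,
\begin{equation}\label{eq:L1}
\Lambda_1(I)\triangleq\sum_n\sup_{I\cap I_n}f\lesssim\Lambda(I)^{1/\alpha}\Big(\sum_n\sup_{I\cap I_n}S\Big)^{1-1/\alpha}\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
We start from $\bar A_I(x)=\int_0^1\Pr\{\Theta\in I,\ \Theta_k>b(x,q)\}\,dq$.

Suppose $\alpha\le1$, and let $[\theta',\theta'']\subset I\cap I_n$. On this interval $\Pr\{\theta\le\Theta\le\theta''\}\le S(\theta)$. The $1/\alpha$ power of this probability therefore has slope at most $\varphi^{1/\alpha}$ in absolute value. Thus
\begin{equation}\label{eq:holder}
\Pr\{\theta'\le\Theta\le\theta''\}\le\Lambda(I\cap I_n)(\theta''-\theta')^\alpha .
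\end{equation}
Let $\delta_n(q)$ be the length of $[b(x,q),b(x',q)]\cap(\ell+s(I\cap I_n))$. By \eqref{eq:small}, $\int_0^1\delta_n\,dq\le\chi(\bar u)(x-x')$. By \eqref{eq:holder} and Jensen's inequality, block $n$ contributes at most $\Lambda(I\cap I_n)[\chi(\bar u)(x-x')/s]^\alpha$. Summing gives \eqref{eq:sens1}.

Suppose $\alpha>1$. We have $f=\alpha\varphi^{1/\alpha}S^{1-1/\alpha}$ and $\sum_n\sup_{I_n}S\le2$, so H\"older's inequality gives \eqref{eq:L1}. In particular $f$ is bounded, $\bar A_I$ is Lipschitz, and
\begin{equation}\label{eq:derivative}
s\bar A_I'(x)=\sum_{\theta_j\in I}\Delta q_jd_jf(\theta_j)
=\alpha\sum_{\theta_j\in I}\big[\Delta q_jd_j^\alpha\varphi(\theta_j)\big]^{1/\alpha}\big[\Delta q_jS(\theta_j)\big]^{1-1/\alpha}
\end{equation}
almost everywhere. By \eqref{eq:small}, the switches with $u_j^+\le\eta$ give the first term of \eqref{eq:sens2}.

For the other switches, \eqref{eq:d} gives $\Delta q_jd_j^\alpha\le\Pi(u_j^+)-\Pi(u_j^-)$, where
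\[
\Pi(u)=\int_0^{\min\{u,\bar u\}}\max\{u',\eta\}^{-\alpha}\,dc(u').
\]
Since $p(u)\asymp u^{\gamma-1}$, \eqref{eq:variation} bounds the sum of these terms over each block by a multiple of $\mathcal N$.

Finally, the cost paid at ability $b$ is the telescoping sum
\[
C=\sum_{b_j<b}\big[c(u_j^+b_j/b)-c(u_j^-b_j/b)\big].
\]
For $b\le2b_j$, the $j$th term is at least $\frac12\int_{u_j^-}^{u_j^+}p(u/2)\,du\gtrsim\Delta q_j$. Averaging over ability gives $\sum_j\Delta q_jS(\theta_j)\lesssim\bar C(x)$. H\"older's inequality in \eqref{eq:derivative} now yields the second term of \eqref{eq:sens2}.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:uniform}}

We first show that $\E[\Theta^{-\alpha}]\lesssim1$. Put $\nu_n=2^{-n\alpha}\Pr\{\Theta\in I_n\}$. If $\alpha\le1$, then $\nu_n\le\Lambda(I_n)$ by \eqref{eq:holder}. If $\alpha>1$, the formula for $f$ gives
\[
\nu_n\le\alpha\Lambda(I_n)^{1/\alpha}(\nu_n+2^\alpha\nu_{n+1})^{1-1/\alpha}.
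\]
By H\"older's inequality, the finite sum $\Sigma=\sum_{n\ge n_0}\nu_n$ satisfies $\Sigma\lesssim\Sigma^{1-1/\alpha}$, uniformly in $n_0$. This proves the claim.

The claim implies $\bar\theta\gtrsim1$. Together with $\varphi\le\bar\Lambda$ on $[\bar\theta/2,\bar\theta]$, it gives a bound that we will need later:
\begin{equation}\label{eq:tailbound}
\Pr\{\Theta\ge\bar\theta-t\}\lesssim t^\alpha\qquad(t>0,\ \bar\theta<\infty).
\end{equation}

Let $X'$ be an independent copy of $X$, and write $\Delta X=|X-X'|$ and $\Delta v=|w(X)-w(X')|$. Then
\[
\Cov(w,\bar A)=\tfrac12\E\big[\Delta v\,|\bar A(X)-\bar A(X')|\big].
\]
By the envelope formula, $\partial_xB=p(u)/b$.

Suppose $\alpha\le1$. Lemma~\ref{lem:sens} gives $|\bar A(x)-\bar A(x')|\lesssim g|x-x'|^\alpha$. The same bound holds for $\bar B$, because $|B(x,b)-B(x',b)|\le\min\{1,p(u_*)|x-x'|/(s\theta)\}$ and $\E[\Theta^{-\alpha}]\lesssim1$. So $\Cov(w,\bar A)\lesssim\Psi g$, and \eqref{eq:G} gives \eqref{eq:uniform}. If $G\ge0$, the means of $|\bar A-a^0|$ and $\bar C$ are $\lesssim_zg$. The H\"older bounds then give \eqref{eq:apriori}.

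Suppose $\alpha>1$. Apply Lemma~\ref{lem:sens} with $\bar u=u_*$, taking $\eta=0$ in the edge regime and $\eta=1/s$ otherwise. In each case,
\begin{equation}\label{eq:ode}
\bar A'\lesssim g^{1/\alpha}(g+\bar C)^{1-1/\alpha}.
\end{equation}
Let $\sigma=\min\{\alpha,\gamma\}$. Then $p(u)\lesssim c(u)^{1-1/\sigma}$ and $1/s\le g^{1/\sigma}$, so
\[
0\le\bar B'\le s^{-1}\E[p(u)/\Theta\mid X=x]\lesssim g^{1/\sigma}\bar C^{1-1/\sigma}.
\]
Since $\sigma\le\alpha$, the bound \eqref{eq:ode} holds for $\bar B'$ too. It follows that $R=(1+\bar C/g)^{1/\alpha}$ has Lipschitz constant $\lesssim1$, and that
\begin{equation}\label{eq:increment}
|\bar A(x)-\bar A(x')|\lesssim g|x-x'|\,\big(R(x')+|x-x'|\big)^{\alpha-1}.
\end{equation}
By Young's inequality,
\[
\Cov(w,\bar A)-\tfrac12g\,\E[R(X')^\alpha]\lesssim g\,\E\big[(\Delta v\,\Delta X)^\alpha+\Delta v\,(\Delta X)^\alpha\big]\lesssim\Psi g .
\]
As $g\,\E[R^\alpha]=g+\E[C]$, \eqref{eq:G} gives \eqref{eq:uniform}. If $G\ge0$, then $\E[R^\alpha]\lesssim_z1$, so $R(x)\lesssim_z1+|x|$. This and \eqref{eq:increment} give \eqref{eq:apriori}.

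The last assertion follows from \eqref{eq:WG}. \qed

\section{Leading-Order Optimality}

\subsection{The limiting coefficients}

\paragraph{Edge regime.} Near the top of the ability distribution, an applicant is described by $x$ and her shortfall $t=H-b>0$. A finite \emph{edge menu} is a list of pairs $(u_i,a_i)$ with $0<u_1<\dots<u_N\le u_*$. Type $(x,t)$ picks the largest of zero and the numbers
\[
p(u_i)(x-a_i-u_it).
\]
Let $u(x,t)$ be the chosen effort, with $u=0$ for rejection. The menu's \emph{profile} is
\[
Y(x)=\int_0^\infty c(u(x,t))\,d(t^\alpha).
\]
For $m(z)<\lambda$, define
\[
\mathcal E(z)\triangleq\sup_{\text{edge menus}}\E[(w(X)-1)Y(X)\mid z],\qquad
J_\alpha^\star(z)\triangleq\sup_{a\in\R}\E[(w(X)-1)(X-a)_+^\alpha\mid z].
\]
Both are nonnegative. Set both to zero when $m(z)\ge\lambda$.

Consider a partition $P$ of $[0,u_*]$ whose slopes $d_i=d(u_{i-1},u_i)$ are nonincreasing, and give all its contracts the same intercept $a$. Then the effort is at least $u_i$ exactly when $t<d_i(x-a)$. So $Y(x)=K_\alpha(P)(x-a)_+^\alpha$, where
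\[
K_\alpha(P)\triangleq\sum_i[c(u_i)-c(u_{i-1})]\,d_i^\alpha .
\]
For $\alpha\ge1$, let $K_\alpha$ be the supremum over such partitions. By \eqref{eq:d}, it is at most $p(u_*)$ if $\alpha=1$, and at most $\int_0^{u_*}u^{-\alpha}dc<\infty$ if $1<\alpha<\gamma$. The constant $K_1$ is the maximal screening yield of \citet{QY}.

For $c(u)=u^\gamma$ we have $dc=dh/\gamma$ and $dp/dh=(1-1/\gamma)/u$. By Jensen's inequality, fine partitions are then best, and
\begin{equation}\label{eq:Kpower}
K_\alpha=\frac{\gamma}{\gamma-\alpha}\Big(1-\frac1\gamma\Big)^{\alpha}\qquad(1\le\alpha<\gamma).
\end{equation}

\paragraph{Critical regime.} We keep $J_\gamma^\star$ as above and define
\[
K_\gamma\triangleq c_0\,\gamma\,(1-1/\gamma)^\gamma .
\]

\paragraph{Bulk regime.} Suppose $\ell_k/s_k\to\kappa<\infty$. A \emph{bulk menu} is a finite set of contracts $(\psi,r)$, one of which has $r=-\infty$. Prizes satisfy $\psi\ge0$ if $m(z)<\lambda$ and $\psi\le0$ if $m(z)>\lambda$, and are otherwise unrestricted. Type $(x,\theta)$ maximizes $\psi-\widehat C$, where $\widehat C=c_0\big((r-x)_+/(\kappa+\theta)\big)^\gamma$. Define
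\[
\Gamma(z)\triangleq\sup_{\text{bulk menus}}\E[w(X)\psi-\widehat C\mid z].
\]

\subsection{The optimal welfare gain}

\begin{theorem}[Sharp asymptotics of residual welfare]\label{thm:main}
Suppose Assumptions~\ref{ass:base} and~\ref{ass:exp} hold. In the bulk regime, suppose also that $\ell_k/s_k\to\kappa<\infty$. Then
\[
W_k^\star=V^0+Dg_k+o(g_k)
\]
for a finite constant $D$, given as follows.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha=1$ or $1<\alpha\le\gamma$, then $D=K_\alpha\,\E[\beta(Z)J_\alpha^\star(Z)]$. A feasible sequence of dual-track rules has welfare $W_k^\star-o(g_k)$.
\item If $\alpha<1$, then $D=\E[\beta(Z)\mathcal E(Z)]$, and a feasible sequence of flexible dual-track rules has welfare $W_k^\star-o(g_k)$. If $uc''(u)/c'(u)$ is nonincreasing, then $D=u_*^{-\alpha}\,\E[\beta(Z)J_\alpha^\star(Z)]$, and single hurdles suffice.
\item If $\alpha>\gamma$, then $D=\E[\Gamma(Z)]$. Moreover, $\Gamma(z)>0$ if and only if
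\[
\Pr\{(m(z)-\lambda)(v(z,X)-\lambda)<0\mid z\}>0 .
\]
\end{enumerate}
In (a) and (b), the screening track admits a mass $O(g_k)$, and $\delta_k\to0$.
\end{theorem}

In (a) and (b), the coefficient is positive when, with positive probability, a rejected applicant in a group with $\beta(z)>0$ is worth more than $\lambda+1$. The extra unit pays for her manipulation. Part (c) needs no such margin. There $D>0$ whenever observing latent quality would change a positive mass of hiring decisions.

The theorem also changes the case for lotteries. \citet{QY} show that one hurdle suffices for power costs when $\alpha=1$. A single hurdle has $K_\alpha(P)=1$ for $c(u)=u^\gamma$. By \eqref{eq:Kpower}, graded menus do strictly better for every $\alpha\in(1,\gamma)$, and their advantage is unbounded as $\alpha\uparrow\gamma$.

\subsubsection{Proof of Theorem~\ref{thm:main}}

Let $D(z)$ denote $\beta(z)\mathcal E(z)$, $K_\gamma\beta(z)J_\gamma^\star(z)$ and $\Gamma(z)$ in the edge, critical and bulk regimes, respectively. We use three propositions, proved in Appendix~\ref{app:proofs}.

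\begin{proposition}[The edge problem]\label{prop:edge}
Consider the edge regime.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\alpha\ge1$, then for every profile $Y$, the function $Y^{1/\alpha}$ is nondecreasing and $K_\alpha^{1/\alpha}$-Lipschitz. Moreover, $\mathcal E=K_\alpha J_\alpha^\star$.
\item If $\alpha<1$ and $uc''(u)/c'(u)$ is nonincreasing, then $\mathcal E=u_*^{-\alpha}J_\alpha^\star$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Conditional upper bound]\label{prop:upper}
For almost every $z$, $\limsup_kG_k^\star(z)/g_k\le D(z)$.
\end{proposition}

\begin{proposition}[Attainment]\label{prop:lower}
The expectation $\E[D(Z)]$ is finite. For every $\varepsilon>0$, some feasible sequence satisfies $\liminf_k(W_k-V^0)/g_k\ge\E[D(Z)]-\varepsilon$. In the edge and critical regimes, the rules can be taken of the form stated in Theorem~\ref{thm:main}, with screening mass at most $M_0g_k$ for large $k$. The constant $M_0$ does not depend on $\varepsilon$.
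\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take feasible rules with $W_k=W_k^\star-o(g_k)$. By Proposition~\ref{prop:uniform}, their excess payoffs divided by $g_k$ are bounded above by a multiple of $\Psi$. Equation \eqref{eq:WG}, the reverse Fatou lemma and Proposition~\ref{prop:upper} give
\[
\limsup_k(W_k^\star-V^0)/g_k\le\E[D(Z)].
\]
Letting $\varepsilon$ tend to zero slowly enough in Proposition~\ref{prop:lower} gives rules that attain this bound with screening mass $O(g_k)$. Since $m(Z)$ has full support near $\lambda$, we get $\delta_k\to0$. Proposition~\ref{prop:edge} supplies the formulas in (a) and (b).

It remains to prove the last claim in (c). If $\mu w(X)\ge0$ almost surely, then $w\psi\le0$, so $\Gamma(z)=0$. Otherwise, because $w$ is monotone and $X$ is atomless, there is a bounded, continuous, nondecreasing $\phi$ with $\mu\phi\le0$ and $\E[w(X)\phi(X)]>0$. Offer the contracts $(\epsilon\phi(r),r)$. A chosen report $r\ge x$ satisfies $\widehat C\le\epsilon[\phi(r)-\phi(x)]$. So $r\to x$ and $\widehat C/\epsilon\to0$ as $\epsilon\downarrow0$. By dominated convergence, the payoff is $\epsilon\,\E[w\phi]+o(\epsilon)>0$. By stability, some finite menu also has positive payoff.
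\end{proof}

\subsection{An illustration}\label{sec:example}

We vary the ability distribution in an example of \citet{QY}. Let $Z\sim N(0,1)$, $X\sim\operatorname{Unif}[0,1]$ and $\Theta$ be independent, and let $\Phi$ be the normal distribution function. Set $v=\Phi(z)+4x$, $\rho=1/2$, $c(u)=u^2$ and $\ell_k=0$. Let $\Pr\{2-\Theta\le t\}=t^\alpha$ for $t\in[0,1]$, so that $\beta=1$.

Here $\lambda=5/2$, and $w(x)-1=4(x-1+e)$ with $e=1/8+\Phi(z)/4$. For $z<0$ and $\alpha\le2$, the best intercept is $1-(\alpha+1)e$. Hence $J_\alpha^\star(z)=4(\alpha+1)^\alpha e^{\alpha+2}/(\alpha+2)$ and
\[
\E[J_\alpha^\star(Z)]=\frac{16(\alpha+1)^\alpha}{(\alpha+2)(\alpha+3)}\big(4^{-\alpha-3}-8^{-\alpha-3}\big).
\]
To obtain $D$, multiply by $1$ for $\alpha\le1$, by $2^{1-\alpha}/(2-\alpha)$ for $1<\alpha<2$, and by $1/2$ for $\alpha=2$. The uniform case $\alpha=1$ gives their value $5/(512s_k)$. The triangular case $\alpha=2$ gives
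\[
W_k^\star-V^0\sim\frac{279}{81920}\,\frac{\log s_k}{s_k^2}.
\]
For every $\alpha>2$, the gain is asymptotic to a positive multiple of $s_k^{-2}$.

\begin{remark}[Abilities near zero]
The summability in Assumption~\ref{ass:exp}(c) cannot be dropped at $\theta=0$. In the example, let $\Theta\sim\operatorname{Unif}(0,1)$, and require $r\ge1/8$ for admission in a group with $z>0$. Put $y=(1/8-x)_+$. A share $y/s_k$ of type $x$ gives up, and the others pay a total of $y/s_k+O(s_k^{-2})$. The excess payoff is therefore $s_k^{-1}\E[(-w(X)-1)(1/8-X)_+]+O(s_k^{-2})$, which is positive. This gain adds to the $5/(512s_k)$ available from groups with $z<0$, so the formula in (a) fails. The issue does not arise when $\liminf\ell_k/s_k>0$, since part of $\ell_k$ can then be absorbed into $\Theta$.
\end{remark}

\section{The Limits of Dual-Track Screening}

Theorem~\ref{thm:main}(a) holds for all primitives when $1\le\alpha\le\gamma$. This range cannot be extended in either direction.

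\begin{theorem}[The range is exact]\label{thm:limits}
Let $W_k^{\mathrm{DT}}$ be the supremum of welfare over feasible dual-track rules.
\begin{enumerate}[label=(\alph*)]
\item In the setting of Theorem~\ref{thm:main}(c), suppose $\Pr\{m(Z)>\lambda>v(Z,X)\}>0$. Then
\begin{equation}\label{eq:share}
\limsup_{k\to\infty}\frac{W_k^{\mathrm{DT}}-V^0}{W_k^\star-V^0}<1 .
\end{equation}
\item For every $0<\alpha<1<\gamma$, there are primitives satisfying Assumptions~\ref{ass:base} and~\ref{ass:exp}, with $c(u)=(u^\gamma+u^{\gamma+1})/2$, for which $D>0$ and \eqref{eq:share} holds.
\end{enumerate}
\end{theorem}

The two failures have different causes. With thin tails, the employer should not admit strong candidates outright. With thick tails, outright admission is harmless, but the contracts on the screening track need different intercepts.

\begin{proof}[Proof of part (a)]
A dual-track rule has nonpositive excess payoff in every group with $m(z)>\lambda$. Proposition~\ref{prop:upper} and the reverse Fatou lemma give
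\[
\limsup_k(W_k^{\mathrm{DT}}-V^0)/g_k\le\E[\Gamma(Z)\one\{m(Z)<\lambda\}].
\]
By Theorem~\ref{thm:main}(c), $\Gamma>0$ on a positive mass of groups with $m(z)>\lambda$. The right side is therefore less than $D$.
\end{proof}

Part (b) is proved in Appendix~\ref{app:counter}.

\begin{thebibliography}{99}
\bibitem[Ball(2025)]{Ball} Ball, I. (2025). Scoring strategic agents. \emph{American Economic Journal: Microeconomics} 17(1), 97--129.
\bibitem[Frankel and Kartik(2019)]{FK19} Frankel, A. and N. Kartik (2019). Muddled information. \emph{Journal of Political Economy} 127(4), 1739--1776.
\bibitem[Frankel and Kartik(2022)]{FK22} Frankel, A. and N. Kartik (2022). Improving information from manipulable data. \emph{Journal of the European Economic Association} 20(1), 79--115.
\bibitem[Frick et~al.(2026)]{FII} Frick, M., R. Iijima, and Y. Ishii (2026). Multidimensional screening with precise seller information. \emph{Econometrica} 94(1), 35--70.
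\bibitem[Lam(2026)]{Lam} Lam, W.-L. (2026). Capping untrusted evidence: Optimal scoring when some agents manipulate freely. arXiv:2612.49302.
\bibitem[Li and Qiu(2026)]{LiQiu} Li, Y. and X. Qiu (2026). Allocating resources under strategic misrepresentation. arXiv:2603.04173.
\bibitem[Perez-Richet and Skreta(2022)]{PRS} Perez-Richet, E. and V. Skreta (2022). Test design under falsification. \emph{Econometrica} 90(3), 1109--1142.
\bibitem[Polfeldt(1970)]{Polfeldt} Polfeldt, T. (1970). The order of the minimum variance in a non-regular case. \emph{Annals of Mathematical Statistics} 41(2), 667--672.
\bibitem[Qian and Yu(2026)]{QY} Qian, P. and S.~H. Yu (2026). Screening AI-equipped applicants. arXiv:2610.34508.
\bibitem[Woodroofe(1972)]{Woodroofe} Woodroofe, M. (1972). Maximum likelihood estimation of a translation parameter of a truncated distribution. \emph{Annals of Mathematical Statistics} 43(1), 113--122.
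\end{thebibliography}

\appendix

\section{Notation table}

\begin{center}
\small
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$w(x)$, $\mu$ & Net match value $v(z,x)-\lambda$, and its mean in the group\\
$\theta$, $b$, $H$, $t$ & Reference ability, market ability, top market ability, shortfall $H-b$\\
$A$, $C$, $B$ & Admission probability, cost, and utility $A-C$\\
$p$, $h$, $d$ & $c'(u)$, $uc'(u)$, and the chord slope $\Delta p/\Delta h$\\
$S$, $\varphi$, $\Lambda$, $\beta$ & Local mass, tail function, its summed envelope, and its endpoint limit\\
$G$, $G_I$, $G_k^\star$ & Excess payoff, its part from abilities in $I$, and its supremum\\
$Y$, $\mathcal E$, $\Gamma$ & Edge profile, value of the edge problem, value of the bulk problem\\
\bottomrule
\end{tabular}
\end{center}

\section{Omitted proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:edge}}

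The following lemma extends the hinge comparison of \citet{QY} to arbitrary powers.

\begin{lemma}[Single crossing]\label{lem:cross}
If $\mu<0$ and $R\ge0$ is nondecreasing and $L$-Lipschitz, then $\E[(w(X)-1)R(X)^\alpha]\le L^\alpha J_\alpha^\star$.
\end{lemma}

\begin{proof}
The left side is nonpositive if $L=0$ or if $w\le1$ everywhere. Otherwise there is a finite $\xi$ with $w\le1$ to its left and $w\ge1$ to its right. Put $a=\xi-R(\xi)/L$. Then $R(x)\ge L(x-a)_+$ for $x\le\xi$, and the reverse inequality holds for $x\ge\xi$. Raise both sides to the power $\alpha$, multiply by $w-1$, and take expectations.
\end{proof}

\paragraph{Part (a).} Fix an edge menu. The thresholds in $t$ are nondecreasing and piecewise linear in $x$. At almost every $x$, let $0=u_0<\dots<u_n$ be the efforts used on intervals of $t>0$, and let $T_1>\dots>T_n>0$ be the thresholds between them. Write $\Delta c_j=c(u_j)-c(u_{j-1})$. Then
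\[
Y=\sum_j\Delta c_jT_j^\alpha,\qquad Y'=\alpha\sum_j\Delta c_j\,d_j\,\omega_j,\qquad\omega_j\triangleq T_j^{\alpha-1}.
\]
If $u_n<u_*$, append the interval $[u_n,u_*]$ with weight zero. The weights $\omega_j$ are nonincreasing. The slopes $d_j$ need not be, so we pool them.

Suppose two adjacent intervals meet at $\hat u$ and have slopes $d_1<d_2$. Their union has a slope $\bar d\in(d_1,d_2)$. Since $\Delta h-\Delta c=\int u\,dp$,
\[
\frac{\Delta c_1}{\Delta h_1}\ge1-\hat ud_1>1-\hat ud_2\ge\frac{\Delta c_2}{\Delta h_2}.
\]
This gives the merging inequality of \citet{QY}:
\[
(\Delta c_1+\Delta c_2)\bar d-\Delta c_1d_1-\Delta c_2d_2
=\frac{(d_2-d_1)(\Delta c_1\Delta h_2-\Delta c_2\Delta h_1)}{\Delta h_1+\Delta h_2}\ge0 .
\]
Regard the slope as a step function of the prize $q=c(u)$. The last inequality and $\bar d>d_1$ show that merging weakly raises its integral over $[0,q]$ for every $q$.

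Repeated merging ends in a partition with nonincreasing slopes. Let $\bar d_j$ be the final slope on original interval $j$. Summation by parts and H\"older's inequality give
\[
Y'\le\alpha\sum_j\Delta c_j\,\bar d_j\,\omega_j\le\alpha K_\alpha^{1/\alpha}Y^{1-1/\alpha}.
\]
So $(Y+\epsilon)^{1/\alpha}$ is $K_\alpha^{1/\alpha}$-Lipschitz for each $\epsilon>0$, and hence so is $Y^{1/\alpha}$. Lemma~\ref{lem:cross} gives $\mathcal E\le K_\alpha J_\alpha^\star$. Menus with a common intercept give the reverse inequality.

\paragraph{Part (b).} Put $e(u)=uc''(u)/c'(u)$. Then $dp/dh=e/(u(1+e))$ is decreasing, and $dc/dh=1/(1+e)$ is nondecreasing. For any subdivision of an effort interval, Chebyshev's sum inequality with weights $\Delta h_l$ gives
\begin{equation}\label{eq:cheb}
\sum_l\Delta c_l\,d_l\le\Delta c\cdot d,
\end{equation}
where the right side refers to the whole interval.

Fix an edge menu, and count rejection as contract $0$. Let $F_x$ be the least concave majorant of the points $(h(u_i),\,p(u_i)(x-a_i))$. Let $T(x,u)$ be its slope at $h(u)$. Type $(x,t)$ maximizes $F_x(h)-th$, so
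\[
Y(x)=\int_0^{u_N}T(x,u)_+^\alpha\,dc(u).
\]
A contract that lies on $F_x$ also lies on $F_{x'}$ for all $x'>x$. Indeed, $p$ is concave in $h$, so $F_x+(x'-x)p$ is a concave majorant at $x'$ that touches this contract. Thus, as $x$ rises, the linear cells of $F_x$ split but never merge.

Call a contract a \emph{root} if it maximizes $p(u_i)(x-a_i)$ for some $x$. Contracts $0$ and $N$ are roots. Consecutive roots $i<j$ are both maximizers at some point $a$. On $(u_i,u_j)$, we have $T\le0$ for $x\le a$ and $T>0$ for $x>a$. For $x$ just above $a$, we have $T=d(u_i,u_j)(x-a)$ throughout that interval. Let $\Delta c=c(u_j)-c(u_i)$ and
\[
R(x)=\Big(\frac1{\Delta c}\int_{u_i}^{u_j}T(x,u)_+^\alpha\,dc(u)\Big)^{1/\alpha}.
\]

We claim that $R$ is concave on $[a,\infty)$. Between splits, $T$ is affine in $x$ on each cell, and the power mean of order $\alpha<1$ is concave. When a cell splits, $T$ has a common value on its parts. The jump in $R'$ is then a positive multiple of the left side of \eqref{eq:cheb} minus the right side, so it is nonpositive. This proves the claim.

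It follows that $R$ is nondecreasing and $d(u_i,u_j)$-Lipschitz on $\R$. Apply Lemma~\ref{lem:cross} and sum over consecutive roots:
\[
\E[(w-1)Y]\le J_\alpha^\star\sum\Delta c\,d^\alpha\le J_\alpha^\star\Big(\sum\Delta c\,d\Big)^\alpha\le J_\alpha^\star\Big(\frac{c(u_N)}{u_N}\Big)^\alpha\le\frac{J_\alpha^\star}{u_*^\alpha}.
\]
The second inequality is Jensen's, and the third is \eqref{eq:cheb}. A single hurdle has profile $((x-a)_+/u_*)^\alpha$, so the bound is the supremum. \qed

\subsection{Proof of Proposition~\ref{prop:upper}}\label{app:upper}

It suffices to bound $\limsup G/g$ along finite menus with $G\ge0$, and we may pass to subsequences. The bound \eqref{eq:apriori} dominates the integrands over $X$ below. ``Locally'' means uniformly for $x$ in compact sets.

Let $\theta_\tau$ satisfy $\Pr\{\Theta>\theta_\tau\}=\tau$, and let $b_\tau=\ell+s\theta_\tau$. We record two consequences of monotonicity in ability. If $\mu<0$, then
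\begin{equation}\label{eq:lowbound}
C\le A\le\bar A(x)/\tau\qquad(\theta\le\theta_\tau).
\end{equation}
If $\mu>0$, then locally
\begin{equation}\label{eq:highbound}
C\le1-B\le2(1-\bar B(x))=O(g)\qquad(\theta\ge\theta_{1/2}).
\end{equation}
By Lemma~\ref{lem:mono}, the effort at $\theta<\theta_{1/2}$ is at most $\theta_{1/2}/\theta$ times the effort at $\theta_{1/2}$.

\paragraph{Step 1: Negligible abilities.} In the edge and critical regimes, $\limsup G_{I(k)}/g\le0$ for open intervals $I(k)$ under either of two conditions:
\begin{enumerate}[label=(\roman*),nosep]
\item $\Lambda(I(k))\to0$;
\item efforts on $I(k)$ are locally $o(1)$ in the edge regime, or locally at most $s^{-1+o(1)}$ in the critical regime.
\end{enumerate}
To see this, use Lemma~\ref{lem:sens}, with $\eta=0$ in the edge regime and $\eta=1/s$ in the critical regime. It gives $\bar A_{I(k)}(x)-\bar A_{I(k)}(0)=o(g)$ for each $x$. This difference is bounded in absolute value by $|\bar A(x)-\bar A(0)|$. So the covariance in \eqref{eq:G} is $o(g)$.

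Suppose $\mu>0$, and let $\epsilon_k\downarrow0$ slowly enough. Then (i) holds on $(0,\epsilon_k)$. By \eqref{eq:highbound}, (ii) holds on $(\epsilon_k,\infty)$. Hence $\limsup G/g\le0=D(z)$.

Suppose $\mu<0$. In the edge regime take $\tau=M_kg$, with $M_k\to\infty$ and $\tau\to0$. In the critical regime take $\tau=1/\log s$. By \eqref{eq:lowbound}, (ii) holds on $(0,\theta_\tau)$. If $\beta=0$, then (i) holds on $I^+\triangleq(\theta_\tau,\infty)$, and we are done. It remains to bound $G_{I^+}$ when $\mu<0$ and $\beta>0$. In that case $H<\infty$.

\paragraph{Step 2: The edge regime.} Since $\partial_bB=h(u)/b$, for each fixed $\tau'>0$ we have
\[
B(x,H)\le\bar A(x)/\tau'+h(u_*)\log(\bar\theta/\theta_{\tau'}).
\]
Letting $k\to\infty$ and then $\tau'\to0$ shows that $B(x,H)\to0$ locally.

Define $U_k(x,t)=H[B(x,H-t)-B(0,H)]$. Its gradient is $(p(u),-h(u))H/(H-t)$ almost everywhere. Along a subsequence, $U_k$ therefore converges locally uniformly on $\R\times[0,\infty)$ to a function $U$ with $U(0,0)=0$.

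Suppose the efforts chosen at $(x,t)$ have a limit point $u$. Evaluating the same contracts at $(x',t')$, and using the continuity of $p$ and $h$, gives
\begin{equation}\label{eq:support}
U(x',t')\ge U(x,t)+p(u)(x'-x)-h(u)(t'-t).
\end{equation}
So $U$ is convex, and it is the supremum of countably many such affine functions. Wherever $\partial_tU$ exists, the efforts converge to $u(x,t)\triangleq h^{-1}(-\partial_tU)$. Both $A$ and $C$ then converge to $c(u(x,t))$. Put $Y(x)=\int_0^\infty c(u(x,t))\,d(t^\alpha)$.

By \eqref{eq:tail}, the law of $H-\Theta_k$, divided by $g$, converges in total variation on bounded intervals to $\beta\,d(t^\alpha)$. Fatou's lemma gives $Y(x)\lesssim_z(1+|x|)^\alpha$. For $\tau=Mg$ with $M$ fixed,
\[
G_{I^+}/g\to\beta\,\E\Big[(w(X)-1)\int_0^{(M/\beta)^{1/\alpha}}c(u(X,t))\,d(t^\alpha)\Big].
\]
Letting $M_k\to\infty$ slowly enough and using Step~1, we obtain
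\begin{equation}\label{eq:edgelimit}
\limsup G/g\le\beta\,\E[(w(X)-1)Y(X)].
\end{equation}

We now approximate $Y$ by profiles of finite edge menus. The effort $u(x,t)$ is nonincreasing in $t$, and it tends to zero because $Y(x)<\infty$. By \eqref{eq:support}, the limit $U_\infty=\lim_{t\to\infty}U(x,t)\in[-\infty,\infty)$ does not depend on $x$.

Fix $L>U_\infty$. Let $V_n$ be the maximum of $L$ and the first $n$ affine functions. Then $V_n-L$ is the utility function of a finite edge menu; call its profile $Y_n$. The convex functions $V_n$ increase to $\max\{U,L\}$. So their $t$-derivatives converge almost everywhere, and these vanish outside the bounded set $\{t:U(x,t)\ge L\}$. Hence
\[
Y_n(x)\to Y^L(x)\triangleq\int_0^\infty c(u(x,t))\one\{U(x,t)>L\}\,d(t^\alpha),
\]
and $Y^L\uparrow Y$ as $L\downarrow U_\infty$.

For $\alpha\ge1$, Proposition~\ref{prop:edge}(a) bounds the $Y_n$ by a common multiple of $(1+|x|)^\alpha$. For $\alpha<1$, the inequality $c\le h$ gives
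\[
Y_n(x)\le1+\int_1^\infty(-\partial_tV_n)\,dt\le1+|L|+p(u_*)|x|.
\]
Two applications of dominated convergence give $\E[(w-1)Y]\le\mathcal E(z)$, as required.

\paragraph{Step 3: The critical regime.} Here $\tau=1/\log s$. We first show that applicants in $I^+$ retain a negligible share of their prizes. We have $\partial_bB=h(u)/b\lesssim A/b$, and $A$ is monotone in ability. So for $b_\tau<b\le H$,
\[
B(x,b)\lesssim\bar A(x)/\sqrt\tau+A(x,b)\log(H/b_{\sqrt\tau}).
\]
Integrating over $I^+$ gives $\E[B\one\{\Theta\in I^+\}\mid X=x]=o(1)\bar A(x)$, uniformly in $x$. Thus
\begin{equation}\label{eq:critG}
G_{I^+}=\E[(w(X)-1)\bar A_{I^+}(X)]+o(g).
\end{equation}

Next we estimate \eqref{eq:derivative} over the switches with $\theta_\tau<\theta_j<\bar\theta$. Fix $\epsilon>0$. As $u\downarrow0$,
\[
\frac{dc}{dh}\to\frac1\gamma,\qquad\frac{dp}{dh}\sim\frac{1-1/\gamma}{u},\qquad h'(u)\sim c_0\gamma^2u^{\gamma-1}.
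\]
By Jensen's inequality for the measure $dh$, there is therefore an $\eta>0$ such that
\begin{equation}\label{eq:logpot}
\Delta q_jd_j^\gamma\le(K_\gamma+\epsilon)\log(u_j^+/u_j^-)\qquad\text{whenever }0<u_j^-<u_j^+\le\eta .
\end{equation}

Switches with $u_j^+\le2/s$ contribute $O(s^{-\gamma})=o(g)$ to $\bar A_{I^+}'$, by \eqref{eq:small}. The other switches fall into three classes.
\begin{itemize}[nosep]
\item Those with $u_j^+>\eta$ satisfy $\sum\Delta q_jd_j^\gamma\le\eta^{-\gamma}$.
\item At most one has $u_j^-<1/s$, because effort falls by a total factor of at most $H/b_\tau<2$ on $I^+$. For that switch, $\Delta q_jd_j^\gamma\le c(u_j^+)/(u_j^+)^\gamma\lesssim1$.
\item The rest have $1/s\le u_j^-<u_j^+\le\eta$. Apply \eqref{eq:variation} with $\Pi$ the logarithm of $u$ clipped to $[1/s,\eta]$. With \eqref{eq:logpot}, this gives $\sum\Delta q_jd_j^\gamma\le(K_\gamma+\epsilon)\log s+O(1)$.
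\end{itemize}

On $I^+$ we have $\varphi\le\beta+o(1)$, and $S$ is the survival function. Hence $\sum_j\Delta q_jS(\theta_j)\le\bar A_{I^+}(x)$. Put $\widehat A=\bar A_{I^+}/g$. H\"older's inequality in \eqref{eq:derivative} gives, uniformly in $x$,
\[
0\le\widehat A'\le\gamma\big[\beta(K_\gamma+\epsilon)+o(1)\big]^{1/\gamma}\widehat A^{\,1-1/\gamma}+o(1).
\]
So $(\widehat A+\epsilon)^{1/\gamma}$ is nondecreasing and Lipschitz, with constant $[\beta(K_\gamma+\epsilon)]^{1/\gamma}+o(1)$. Lemma~\ref{lem:cross} and \eqref{eq:critG} give
\[
\limsup G_{I^+}/g\le\beta(K_\gamma+\epsilon)J_\gamma^\star+\epsilon(1-\mu).
\]
Now let $\epsilon\downarrow0$.

\paragraph{Step 4: The bulk regime.} We first discard the two tails of the ability distribution. Lemma~\ref{lem:sens} with $\eta=M/s$ gives
\[
\bar A_I'/g\lesssim\Lambda_1(I)M^{\gamma-1}+M^{\gamma/\alpha-1}(\bar C/g)^{1-1/\alpha}.
\]
Let $I$ be $(0,\epsilon)$ or $(\theta_\epsilon,\infty)$. By \eqref{eq:L1}, $\Lambda_1(I)\to0$ as $\epsilon\downarrow0$. Take $M$ large and then $\epsilon$ small, and use the covariance bound as in Step~1. This gives
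\begin{equation}\label{eq:bulktails}
\limsup_{\epsilon\downarrow0}\ \limsup_{k\to\infty}G_I/g\le0 .
\end{equation}

Rescale each contract $(q,r)$ to $((q-a^0)/g,\,r)$. Along a subsequence, the rescaled menus converge in the Kuratowski sense to a closed set $\mathcal M\subset\R\times[-\infty,\infty)$.

On compact sets of types $(x,\theta)\in\R\times(0,\bar\theta)$, the chosen rescaled prizes and costs are bounded. For $\mu<0$ this follows from \eqref{eq:lowbound}. For $\mu>0$ and $\theta\ge\theta_{1/2}$ it follows from \eqref{eq:highbound}. A lower type can take the contract chosen at $\theta_{1/2}$, which bounds her $1-B$ by $O(g)$ as well. Bounded rescaled costs imply that the chosen reports are bounded above.

Rescaled cost functions converge to $c_0((r-x)_+/(\kappa+\theta))^\gamma$. So the limit points of the choices are optimal in $\mathcal M$. By stability, the choices converge almost everywhere to the prize $\psi$ and cost $\widehat C$ chosen from $\mathcal M$. By Fatou's lemma, $\E[|\psi|+\widehat C\mid X=x]\lesssim_z(1+|x|)^\alpha$. Dominated convergence on $[\epsilon,\theta_\epsilon]$ and \eqref{eq:bulktails} now give
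\[
\limsup G/g\le\E[w(X)\psi-\widehat C].
\]

It remains to compare $\mathcal M$ with finite menus. Keep only the contracts with $|\psi|\le L$. Add the free contract with prize $0$ if $\mu<0$, or with prize $-L$ if $\mu>0$. Almost every type keeps her original prize and cost once $L$ is large.

For every $L$, her new value of $|\psi|+\widehat C$ is at most twice the old one. If $\mu<0$, her prize does not rise and her cost is at most her prize. If $\mu>0$, the quantity equals minus her utility, and her utility does not fall. So the payoffs converge as $L\to\infty$. By stability, each truncated menu is approximated by finite ones. Hence $\E[w\psi-\widehat C]\le\Gamma(z)$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

We compute the limiting excess payoff of a fixed design, choose designs across groups, and then restore capacity.

\paragraph{Edge regime.} Take a group with $\mu<0$ and $\beta>0$, and a finite edge menu. Offer the contracts $(c(u_i),\,a_i+Hu_i)$. Accepting contract $i$ requires $t\le(x-a_i)/u_i$. So \eqref{eq:tailbound} bounds $\bar A(x)/g$ by a multiple of $(1+|x|)^\alpha$ that depends on the menu but not on $z$. For fixed $(x,t)$,
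\[
H\Big[c(u_i)-c\Big(\frac{a_i+Hu_i-x}{H-t}\Big)\Big]\to p(u_i)(x-a_i-u_it).
\]
By \eqref{eq:tail}, both $\bar A(x)/g$ and $\bar C(x)/g$ converge to $\beta Y(x)$. Hence $G/g\to\beta\,\E[(w-1)Y]$.

\paragraph{Critical regime.} Fix $\zeta>1$, and put $u_i=u_*\zeta^{i-N}$ for $1\le i\le N$. Let $N$ be the largest integer for which $u_1\ge(\log s)/s$, so that $N\sim\log s/\log\zeta$. Use the dual-track menu with this partition and intercept $a$, in a group with $\mu<0$ and $\beta>0$. Write $\Delta c_n=c(u_n)-c(u_{n-1})$.

A prize of at least $c(u_n)$ requires $t\le(x-a)/u_n$. By \eqref{eq:tailbound},
\[
\bar A(x)\lesssim s^{-\gamma}(x-a)_+^\gamma\sum_n\Delta c_nu_n^{-\gamma}\lesssim g\,(x-a)_+^\gamma .
\]

Fix $x>a$. Each threshold $b_{ij}$ equals $H$ at latent quality $a$. On $[a,x]$, the effort for contract $j$ at that threshold is at least $u_j-(x-a)/H=(1-o(1))u_j$. By \eqref{eq:d}, $H-b_{ij}\le(1+o(1))(x-a)/u_1=o(s)$. So the two efforts are $(1+o(1))u_i$ and $(1+o(1))u_j$, uniformly in $i<j$. Because $u_i\le u_j/\zeta$, the increments of $p$ and $h$ between them are of orders $u_j^{\gamma-1}$ and $u_j^\gamma$. These increments therefore change only by factors $1+o(1)$.

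By \eqref{eq:threshold}, for $q\in(c(u_{n-1}),c(u_n)]$,
\[
H-b(x,q)=(1+o(1))(x-a)\bar d_n,\qquad\bar d_n\triangleq\max_{j\ge n}\min_{i<n}d(u_i,u_j)\le\frac1{u_n}.
\]
Then \eqref{eq:tail} gives
\[
\bar A(x)/g=(1+o(1))\,\beta\,\varkappa_k\,(x-a)^\gamma,\qquad\varkappa_k\triangleq\frac1{\log s}\sum_n\Delta c_n\bar d_n^{\,\gamma}.
\]
The same formula holds for $\bar C$, since an applicant who takes contract $i$ exerts effort at least $(1-o(1))u_i$. Thus
\[
G/g=\beta\varkappa_k\,\E[(w-1)(X-a)_+^\gamma]+o(1).
\]

The sequence $\varkappa_k$ is bounded and does not depend on $z$. As $u_n\to0$ with $n\ge2$, we have $\Delta c_n\sim c_0(1-\zeta^{-\gamma})u_n^\gamma$. Taking $j=n$ in the definition of $\bar d_n$ gives $\bar d_n\ge(1-o(1))(1-1/\gamma)/u_n$. Therefore
\[
\liminf_k\varkappa_k\ge c_0(1-1/\gamma)^\gamma\,\frac{1-\zeta^{-\gamma}}{\log\zeta},
\]
and the right side tends to $K_\gamma$ as $\zeta\downarrow1$.

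\paragraph{Bulk regime.} Given a bulk menu, offer the contracts $(a^0+g\psi,\,r)$. These prizes lie in $[0,1]$ for large $k$. By stability and bounded convergence, $G/g$ converges to the payoff of the bulk menu.

\paragraph{Choosing designs.} Each limiting payoff is continuous in the parameters of the design, so a countable family of designs suffices. For Theorem~\ref{thm:main}(a), fix one nearly optimal partition, or one $\zeta$ close to $1$, and let only the intercept vary. For the last claim in Theorem~\ref{thm:main}(b), use single hurdles. Otherwise use all finite menus from a countable dense family.

Each limiting payoff is $\lesssim\Psi(z)$ by Proposition~\ref{prop:uniform}, so $\E[D(Z)]<\infty$. In each group with $|\mu|>1/n$, use the best of the first $n$ designs if its limiting payoff is positive. Use $a^0$ in all other groups. This choice is measurable, and a fixed tie-breaking order gives measurable best responses.

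By monotone convergence, the expected limiting payoff exceeds $\E[D(Z)]-\varepsilon$ for large $n$ and a suitable partition or $\zeta$. Only finitely many designs are used, and $(1+|w|)(1+|X|)^\alpha$ is integrable. So the limits in $k$ may be integrated over $Z$.

\paragraph{Restoring capacity.} The resulting rule misses capacity by a mass $O(g_k)$. If it admits too many, raise the cutoff for $m(z)$ by $\delta_k$. If it admits too few, which can happen only in the bulk regime, lower the cutoff by $\delta_k$. The law of $m(Z)$ is continuous and has full support near $\lambda$. So a suitable $\delta_k$ exists and tends to zero, and the change eventually affects only groups that use $a^0$. It reduces $\E[G(Z)]$ by at most $\delta_k\,O(g_k)=o(g_k)$. Equation \eqref{eq:WG} now gives the welfare bound.

Finally, in the edge and critical regimes the screening mass is $\E[C]+o(g_k)$. Integrating \eqref{eq:uniform} over $Z$ bounds this by $M_0g_k$, with $M_0$ independent of the design. \qed

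\subsection{Proof of Theorem~\ref{thm:limits}(b)}\label{app:counter}

Let $c(u)=(u^\gamma+u^{\gamma+1})/2$, so that $u_*=1$ and $c_0=1/2$. Then
\[
e(u)\triangleq\frac{uc''(u)}{c'(u)}=\gamma-1+\nu(u),\qquad\nu(u)=\frac{(\gamma+1)u}{\gamma+(\gamma+1)u}.
\]
The function $e$ is strictly increasing, and $ue'=\nu(1-\nu)<e$. It follows that both $dc/dh$ and $dp/dh$ are strictly decreasing.

Let $P\subset[0,1]$ be a closed set containing $0$ and $1$. Let $T_P$ equal $dp/dh$ on $P$ and the chord slope $d$ on each gap of $P$. The menu with efforts in $P$ and common intercept $a$ has profile $K(P)(x-a)_+^\alpha$, where $K(P)=\int_0^1T_P^\alpha\,dc$.

Hausdorff convergence of $P$ implies convergence of $T_P$ almost everywhere, because $T_P$ is the slope of a concave interpolant. Also $T_P(u)\le1/u$. So $K$ is continuous, and it attains a maximum $\bar K$.

\paragraph{An upper bound for dual-track rules.} Take dual-track menus with intercepts $a_k$ and $G\ge0$, in a group with $\mu<0$ and $\beta>0$. The threshold $b(x,1)$ equals $H$ at $x=a_k$. While positive, it falls at a rate of at least $\min_{(0,1]}dp/dh>0$. So $a_k\to-\infty$ would give $\bar A(0)/g\to\infty$, contrary to \eqref{eq:apriori}.

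Along a subsequence, then, either $a_k\to\infty$, or $a_k\to a$ and the partitions converge to a closed set $P$. In Step~2 of Appendix~\ref{app:upper}, the first case gives $Y=0$. In the second, $U$ is a constant plus $\max_{u\in P}p(u)(x-a-ut)$, so $Y=K(P)(x-a)_+^\alpha$. By \eqref{eq:edgelimit} and the reverse Fatou lemma,
\begin{equation}\label{eq:DTbound}
\limsup_k(W_k^{\mathrm{DT}}-V^0)/g_k\le\bar K\,\E[\beta(Z)J_\alpha^\star(Z)].
\end{equation}

\paragraph{A better edge menu.} Let $P$ maximize $K$. It has a gap. Indeed, removing $(0,\epsilon)$ from $[0,1]$ changes $K$ by
\[
c_0\,\epsilon^{\gamma-\alpha}\Big[1-\frac{(1-1/\gamma)^\alpha}{1-\alpha/\gamma}+o(1)\Big],
\]
which is positive for small $\epsilon$ by Bernoulli's inequality.

Let $(u',u'')$ be a gap, and give every contract in $P$ the intercept zero. Type $x=1$ switches from $u''$ to $u'$ at $T=d(u',u'')$. Since $p$ is strictly concave in $h$, she uses only these two efforts for $t$ near $T$.

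Insert an effort $u\in(u',u'')$, with the intercept that gives type $(1,T)$ an extra utility $\epsilon$. By strict concavity again, this intercept is positive for small $\epsilon$, so $Y(0)$ remains zero. Let subscripts $1$ and $2$ refer to $[u',u]$ and $[u,u'']$. At $x=1$, types with $T<t<T+\epsilon/\Delta h_1$ move up to $u$. Types with $T-\epsilon/\Delta h_2<t<T$ move down to $u$. So $Y(1)$ rises by
\[
\alpha T^{\alpha-1}\epsilon\Big(\frac{\Delta c_1}{\Delta h_1}-\frac{\Delta c_2}{\Delta h_2}\Big)+o(\epsilon)>0 .
\]
Chosen efforts at $x=1$ are at most $1/t$, so we may approximate this menu by finite submenus. We obtain a finite edge menu with $Y(0)=0$ and $Y(1)>\bar K$.

\paragraph{The economy.} Take $Z$, $\Theta$, $v$ and $\rho$ as in Section~\ref{sec:example}, but let $X$ be uniform on $[0,\delta]\cup[1,1+\delta]$. In the limit $\delta=0$, and for $z<0$, the weight $w-1$ equals $\Phi(z)-7/2$ at $x=0$ and $\Phi(z)+1/2$ at $x=1$. Since $(1+y)^\alpha\le1+y^\alpha$, the best intercept is zero. Hence $J_\alpha^\star(z)=(\Phi(z)+1/2)/2$. The menu just constructed earns $Y(1)J_\alpha^\star(z)>\bar KJ_\alpha^\star(z)$.

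Both payoffs are continuous in $\delta$ at zero, uniformly over $z<0$. For $J_\alpha^\star$, this holds because $\E[w-1]<-1$ confines the relevant intercepts to a fixed compact interval. For small $\delta>0$, we therefore have $D>\bar K\,\E[\beta(Z)J_\alpha^\star(Z)]$. Together with \eqref{eq:DTbound}, this proves \eqref{eq:share}. \qed

\end{document}
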